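# Exact Size of Two-Stage Tests Based on Leading Principal Components of the Residual Covariance

Claude

*Autonomous unpublished manuscript*

**Summary.** High-dimensional outcomes are often reduced to the leading principal components of the residual covariance and then analyzed with Hotelling's or Wilks' test. The existing justification is mostly asymptotic and assumes separated eigenvalues. We prove that for Gaussian outcomes the classical critical value is valid at every sample size, for every admissible number of components and every covariance, in finite or infinite dimension. We identify the covariances that attain the nominal level, and obtain simultaneous confidence intervals on the selected components. For simply randomized trials with arbitrary outcomes, we find the limiting worst-case size as the number of components grows. It equals the nominal level if and only if the allocation probability $\pi$ satisfies $6\pi(1-\pi)\ge1$.

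## 1. Introduction

Clinical studies increasingly record a curve, an image or an expression profile for each patient. The outcome then has more coordinates than there are patients, so Hotelling's statistic cannot be computed. A common remedy has two stages. Stage 1 retains the $k$ leading eigenvectors of the within-group covariance. Stage 2 compares the groups on the $k$ resulting scores.

This procedure is standard for functional data. There a chi-squared limit is known for fixed $k$ and separated eigenvalues (Horváth and Kokoszka, 2012; Horváth, Kokoszka and Reeder, 2013). Fremdt et al. (2014) allow $k$ to grow slowly, under conditions on the eigenvalue spacings. Applied to a kernel embedding, the procedure is the truncated kernel Fisher discriminant test (Harchaoui et al., 2009), now used for single-cell data (Ozier-Lafontaine et al., 2024). In process monitoring, the same statistic is routinely compared with an $F$ limit derived for prespecified variables (Jackson, 1991).

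To our knowledge, it has not been established whether the classical critical value controls the type I error rate in finite samples. The obstacle is that one matrix both chooses the directions and estimates their variances. In high dimensions the chosen directions need not be close to any population eigenvectors, so perturbation arguments do not apply.

Läuter (1996) and Läuter, Glimm and Kropf (1998) avoided the problem by changing the procedure. They showed that tests are exact when the directions are computed from the *total* covariance, ignoring the groups. Their directions depend on the hypothesized effect, so their tests do not directly give confidence intervals for the scores.

In this paper we settle the question for the original procedure, with Hotelling's and Wilks' statistics. An elementary determinant inequality shows that it rejects only on data sets where Läuter's test also rejects. No eigenvector has to be estimated consistently, so no condition on eigenvalue gaps or on the dimension is needed.

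## 2. Methods

### 2.1 Standard Tests on Prespecified Directions

Let the outcomes lie in a separable real Hilbert space $\mathcal H$ and follow the linear model
$$Y_i=\sum_l x_{il}\beta_l+\varepsilon_i\qquad(i=1,\dots,n).$$
The $\varepsilon_i$ are independent centered Gaussian elements with unknown covariance operator $\Sigma$. Consider a linear hypothesis with $q$ degrees of freedom, such as the absence of a treatment effect or of a treatment-by-subgroup interaction. Let $\nu$ be the residual degrees of freedom.

The usual orthogonal change of coordinates in $\mathbb R^n$ gives elements $Z_1,\dots,Z_{q+\nu}$ that are independent $N(0,\Sigma)$ under the null hypothesis. The residual and total sums of squares are
$$W=\sum_{i=q+1}^{q+\nu}Z_i\otimes Z_i,\qquad T=W+\sum_{i=1}^{q}Z_i\otimes Z_i .$$

For directions $D=(d_1,\dots,d_k)$, let $W[D]$ be the matrix with entries $\langle d_i,Wd_j\rangle$, and define $T[D]$ likewise. Wilks' statistic for the scores on $D$ is
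$$\Lambda(D)=\det W[D]\,/\det T[D].$$
Suppose $D$ is fixed, the scores have a nonsingular covariance, and $k\le\nu$. The null law of $\Lambda(D)$ is then that of
$$L_k=b_1\cdots b_k,\qquad b_j\sim\operatorname{Beta}\{(\nu-j+1)/2,\ q/2\}\ \text{independently}.\tag{1}$$
The level $\alpha$ test rejects when $\Lambda(D)\le c_k$, where $c_k=c_k(\alpha)$ is the lower $\alpha$ quantile of $L_k$.

### 2.2 Two Existing Ways of Selecting the Directions

Write $\lambda_1(\cdot)\ge\lambda_2(\cdot)\ge\cdots$ for ordered eigenvalues. Let $v_j$ and $t_j$ be corresponding orthonormal eigenvectors of $W$ and $T$. In each case, ties are resolved by a fixed measurable rule that depends only on that operator. Define
$$\Lambda_k=\Lambda(v_1,\dots,v_k),\qquad \Lambda_k^*=\Lambda(t_1,\dots,t_k),$$
and set $\Lambda_k=1$ if $W$ has rank below $k$.

The *truncated test* rejects when $\Lambda_k\le c_k$. Läuter's test rejects when $\Lambda^*_k\le c_k$. For $q=1$,
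$$\Lambda_k^{-1}-1=\sum_{j=1}^k\frac{\langle Z_1,v_j\rangle^2}{\lambda_j(W)}.\tag{2}$$
The truncated test then compares $(\nu-k+1)/k$ times this quantity with the $F_{k,\nu-k+1}$ distribution.

The independence of $Z_1$ and $W$ does not by itself justify this comparison. For example, take $\Sigma=I_2$ and $\nu\ge2$, and retain only the *second* eigenvector. The numerator in (2) is still $\chi^2_1$. The denominator $\lambda_2(W)$, however, is almost surely smaller than $W_{11}\sim\chi^2_\nu$. The resulting $F_{1,\nu}$ test exceeds its nominal level for every $\alpha$.

### 2.3 A Comparison That Holds for Every Data Set

**Lemma 1.** *Let $\mathcal D$ be any family of $k$-tuples in $\mathcal H$. Suppose $D_W$ maximizes $\det W[D]$ over $\mathcal D$, with a positive maximum, and $D_T$ maximizes $\det T[D]$. Then $\Lambda(D_W)\ge\Lambda(D_T)$. In particular, if $W$ has rank at least $k$, then*
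$$\Lambda_k\ \ge\ M_k:=\prod_{j=1}^k\frac{\lambda_j(W)}{\lambda_j(T)}\ \ge\ \Lambda_k^*.\tag{3}$$

The lemma uses no distributional assumption. Läuter's test is therefore at least as powerful as the truncated test against every alternative. All proofs are in the Appendix.

### 2.4 Size for Gaussian Outcomes

**Theorem 1.** *Assume the null hypothesis of Section 2.1, and let $0<\alpha<1$ and $1\le K\le\min(\nu,\operatorname{rank}\Sigma)$.*

*(a) There are variables $b_1,\dots,b_K$, distributed as in (1) and independent of $T$, such that almost surely $\Lambda_k\ge b_1\cdots b_k$ for all $k\le K$.*

*(b) For every $k\le K$, $\operatorname{pr}(\Lambda_k\le c_k)\le\alpha$. This remains true if $k\in\{1,\dots,K\}$ is chosen as a function of $T$.*

*(c) For fixed $k$, equality holds in (b) if and only if $\operatorname{rank}\Sigma=k$. Over covariances of any prescribed rank above $k$, finite or infinite, the supremum of the rejection probability is $\alpha$.*

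Part (b) permits choosing $k$ by the proportion of total variance explained. Because part (a) holds jointly in $k$, it also covers an unrestricted choice.

**Corollary 1.** *Choose $\alpha'$ so that $\operatorname{pr}\{L_k\le c_k(\alpha')\text{ for some }k\le K\}=\alpha$. Under the assumptions of Theorem 1, rejecting when $\Lambda_{\hat k}\le c_{\hat k}(\alpha')$ has size at most $\alpha$, however $\hat k\le K$ is chosen from the data.*

The value of $\alpha'$ depends only on $\alpha$, $\nu$, $q$ and $K$.

Since $W$ does not involve the hypothesized effect, Theorem 1 also gives interval statements. Write $F_{a,b;\alpha}$ for the upper $\alpha$ quantile of $F_{a,b}$.

**Corollary 2.** *Let the outcomes be Gaussian with common covariance $\Sigma$, and fix $k\le\min(\nu,\operatorname{rank}\Sigma)$.*

*(a) Consider two groups of sizes $n_0$ and $n_1$, with mean difference $\delta$ and sample mean difference $\hat\delta$. With probability at least $1-\alpha$, simultaneously for all $d\in\operatorname{span}(v_1,\dots,v_k)$,*
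$$\langle\hat\delta-\delta,d\rangle^2\le\Big(\frac1{n_0}+\frac1{n_1}\Big)\frac{k\,F_{k,\nu-k+1;\alpha}}{\nu-k+1}\,\langle d,Wd\rangle .$$

*(b) Consider one reference sample of size $n$, so that $\nu=n-1$, and an independent observation $Y$ from the same law. With probability at least $1-\alpha$,*
$$\sum_{j=1}^k\frac{\langle Y-\bar Y,v_j\rangle^2}{\lambda_j(W)/(n-1)}\le\frac{k(n^2-1)}{n(n-k)}F_{k,n-k;\alpha}.$$

The right side in (b) is the customary limit of the principal component $T^2$ chart. That limit is therefore valid despite the estimation of the components.

## 3. Results for Randomized Trials with Arbitrary Outcomes

We now drop normality. Let the treatment indicators $A_1,\dots,A_n$ be independent Bernoulli$(\pi)$ variables, with $0<\pi<1$ fixed. Under the null hypothesis, they are independent of the outcomes $y=(y_1,\dots,y_n)$. The outcomes are arbitrary elements of $\mathcal H$, and may in particular be kernel embeddings.

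Here $W$ is the within-arm sum of squares, $T$ is the sum of squares about the grand mean, $q=1$ and $\nu=n-2$. The arm sizes are $n_0$ and $n_1$, and we set $\Lambda_k=1$ if either is zero.

**Theorem 2.** *Assume this null hypothesis and let $1\le k\le n-2$.*

*(a) If $\pi=1/2$, then for all $n$, $k$, $y$ and $x>0$,*
$$\operatorname{pr}\Big\{\frac{4n_0n_1}{n}(1-\Lambda_k)\ge x\ \Big|\ y\Big\}\le\frac{2e^3}{9}\operatorname{pr}(\chi^2_k\ge x).$$

*(b) Fix $k$. If the $y_i$ are sampled independently from a law with finite second moment and covariance of rank at least $k$, then $\limsup_{n\to\infty}\operatorname{pr}(\Lambda_k\le c_k)\le\alpha$.*

*(c) Let $\mathcal H$ be infinite-dimensional, $0<\alpha<1/2$ and $z_\alpha=\Phi^{-1}(1-\alpha)$. If $\min(k,n-k)\to\infty$, then*
$$\sup_y\operatorname{pr}(\Lambda_k\le c_k\mid y)\longrightarrow1-\Phi(z_\alpha/\rho_\pi),\qquad \rho_\pi^2=\max\Big\{1,\ \frac{(1-2\pi)^2}{2\pi(1-\pi)}\Big\}.$$

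Part (a) gives a finite-sample threshold that involves no eigenvalues, gaps or moments. Part (b) shows that the fixed-$k$ test is asymptotically valid without eigenvalue separation. Part (c) allows $k$ to be proportional to $n$.

We have $\rho_\pi=1$ exactly when $6\pi(1-\pi)\ge1$, that is, for $\pi$ between about $0.211$ and $0.789$. This condition says that the treatment indicator has nonpositive excess kurtosis. The role of design kurtosis in the robustness of $F$ tests goes back to Box and Watson (1962). Table 1 evaluates the limit in part (c).

**Table 1.** Limiting worst-case size at nominal level 0.05.

| Allocation ratio | 1:1 | 2:1 | 3:1 | 4:1 | 5:1 | 9:1 |
|---|---|---|---|---|---|---|
| Size | 0.050 | 0.050 | 0.050 | 0.060 | 0.097 | 0.192 |

## 4. Discussion

For Gaussian outcomes, selecting the leading residual principal components never inflates the size of Hotelling's or Wilks' test. If only a test is wanted, Lemma 1 favors Läuter's version. The residual components are useful when confidence intervals or prediction limits are also required.

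Lemma 1 is not specific to eigenvectors. The proof of Theorem 1(b) applies to any rule that maximizes the residual generalized variance over a prespecified family, such as sparse or smooth orthonormal frames. It requires only that the maximizers exist and can be chosen measurably.

There are two limitations. First, Theorem 1 assumes a common covariance, and Theorem 2 assumes that treatment has no effect on the outcomes. Neither covers equal means with unequal covariances.

Second, Theorem 1 concerns Wilks' statistic. When $\min(k,q)=1$, the tests of Pillai, Lawley–Hotelling and Roy coincide with Wilks' test and are covered. Otherwise, the inequalities
$$\text{Pillai}\le-\log\Lambda_k,\qquad \text{Roy}\le\text{Lawley–Hotelling}\le\Lambda_k^{-1}-1$$
give them valid critical values. We have not proved that their own classical critical values are valid in finite samples when $\min(k,q)\ge2$.

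## Appendix

### A.1 Proof of Lemma 1

Since $T-W$ is positive semidefinite, $\det T[D_W]\ge\det W[D_W]>0$. The two maximizing properties give
$$\frac{\det W[D_W]}{\det T[D_W]}\ \ge\ \frac{\det W[D_W]}{\det T[D_T]}\ \ge\ \frac{\det W[D_T]}{\det T[D_T]}.$$

Now let $\mathcal D$ consist of all orthonormal $k$-tuples. For $D\in\mathcal D$, the Courant–Fischer theorem gives $\lambda_j(W[D])\le\lambda_j(W)$ for each $j\le k$. Hence the maximum of $\det W[D]$ is $\prod_{j\le k}\lambda_j(W)$, attained at $(v_1,\dots,v_k)$. The same holds for $T$, which proves (3). ∎

### A.2 Proof of Theorem 1 and the Corollaries

Almost surely, $W$ and $T$ have rank at least $K$. We first find the joint law of the $\Lambda_k^*$ by the invariance argument of Läuter et al. (1998).

Put $N=q+\nu$. Let $U$ be the $N\times K$ matrix with entries $\langle Z_i,t_j\rangle/\lambda_j(T)^{1/2}$, so that $U^\top U=I_K$. Let $U_k$ denote its first $k$ columns, and let a tilde denote restriction to the last $\nu$ rows. Then $\Lambda_k^*=\det(\tilde U_k^\top\tilde U_k)$.

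Applying an orthogonal $N\times N$ matrix $\Gamma$ to $(Z_1,\dots,Z_N)$ preserves their joint law and leaves $T$ unchanged. It replaces $U$ by $\Gamma U$. Taking $\Gamma$ to be independent and Haar distributed shows that $U$ is a uniform orthonormal frame, independent of $T$.

We may therefore compute the law of the $\Lambda_k^*$ by generating $U$ from the Gram–Schmidt orthonormalization of a standard Gaussian matrix $G=(g_1,\dots,g_K)$. This gives
$$\Lambda_k^*=\det(\tilde G_k^\top\tilde G_k)/\det(G_k^\top G_k).$$
Put $\Lambda_0^*=1$. A ratio of consecutive Gram determinants is the squared distance of the last column from the span of the earlier ones. Hence
$$b_k:=\Lambda_k^*/\Lambda_{k-1}^*=\|\Pi_{\mathcal A}g_k\|^2/\|\Pi_{\mathcal B}g_k\|^2 ,$$
where $\Pi$ denotes orthogonal projection and

- $\mathcal B$ is the orthogonal complement of $g_1,\dots,g_{k-1}$, of dimension $N-k+1$;
- $\mathcal A$ consists of the vectors in $\mathcal B$ whose first $q$ coordinates vanish, and has dimension $\nu-k+1$.

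Given $g_1,\dots,g_{k-1}$, the variable $b_k$ therefore has the beta law in (1). Since $b_1,\dots,b_{k-1}$ are functions of these columns, the $b_j$ are independent.

Lemma 1 now gives (a). Conditioning on $T$ gives (b), and Corollary 1 follows directly from (a).

*Equality in (c).* If $\operatorname{rank}\Sigma=k$, both sets of $k$ eigenvectors span the range of $\Sigma$. Wilks' statistic depends only on this span, so $\Lambda_k=\Lambda_k^*$ and the size is $\alpha$.

*Strict inequality in (c).* Suppose $\operatorname{rank}\Sigma>k$, and choose orthonormal $e_1,\dots,e_{k+1}$ in the range of $\Sigma$. For $t>0$, consider the data set
$$Z_1=t(e_1+e_{k+1}),\qquad Z_{q+j}=e_j\quad(j\le k),$$
with all other $Z_i$ equal to zero. It lies in the support of the null law.

At this data set $\Lambda_k=1/(1+t^2)$. Also $\lambda_1(T)>1+t^2$ and $\lambda_j(T)\ge1$ for $j\le k$, so $M_k<\Lambda_k$. Taking $t$ slightly below the solution of $1/(1+t^2)=c_k$ gives $M_k<c_k<\Lambda_k$.

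Both statistics are continuous at this data set, because $\lambda_k(W)=1>0=\lambda_{k+1}(W)$. By (3), the event $\Lambda_k^*<c_k<\Lambda_k$ therefore has positive probability. Hence the size is below $\alpha$.

*The supremum in (c).* Take independent Gaussian samples $(Z_i')$ and $(Z_i'')$ with covariances $\Sigma'$ and $\Sigma''$ on orthogonal subspaces. Let $\Sigma'$ have rank $k$, and let $\Sigma'+\Sigma''$ have the prescribed rank. Put $Z_i=Z_i'+\eta Z_i''$.

As $\eta\downarrow0$, the operator $W$ converges to an operator of rank exactly $k$, so its leading $k$-dimensional eigenspace converges. Thus $\Lambda_k$ converges almost surely to a variable with the continuous law of $L_k$. The size tends to $\alpha$.

*Corollary 2.* For (a), apply Theorem 1(b) with $q=1$ and $Z_1=(\hat\delta-\delta)/(n_0^{-1}+n_1^{-1})^{1/2}$. The right side of (2) is the maximum of $\langle Z_1,d\rangle^2/\langle d,Wd\rangle$ over nonzero $d\in\operatorname{span}(v_1,\dots,v_k)$, which gives the simultaneous statement. For (b), take $Z_1=\{n/(n+1)\}^{1/2}(Y-\bar Y)$. ∎

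### A.3 Proof of Theorem 2

Condition on $y$. If $T$ has rank below $k$, then so does $W$ and $\Lambda_k=1$. We may therefore assume that $T$ has rank at least $k$.

Let $U$ be the $n\times k$ matrix with entries $\langle y_i-\bar y,t_j\rangle/\lambda_j(T)^{1/2}$, and define
$$P=UU^\top,\qquad C=I_n-n^{-1}\mathbf 1\mathbf 1^\top,\qquad \xi_i=\frac{A_i-\pi}{\{\pi(1-\pi)\}^{1/2}}.$$
The matrix $P$ is a projection of rank $k$ with $PC=P$. It does not depend on the assignment.

When both arms are nonempty, the within-arm sum of squares of the columns of $U$ is $I_k-U^\top\xi\xi^\top U/(\xi^\top C\xi)$. Taking its determinant and using Lemma 1 gives
$$1-\Lambda_k\ \le\ 1-\Lambda_k^*=\frac{\xi^\top P\xi}{\xi^\top C\xi}.\tag{4}$$

**Part (a).** Here the $\xi_i$ are independent symmetric signs, and $\xi^\top C\xi=4n_0n_1/n$. Building on Eaton and Efron (1970), Pinelis (1994) proved that
$$\operatorname{pr}(\xi^\top P\xi\ge x)\le(2e^3/9)\operatorname{pr}(\chi^2_k\ge x)$$
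for every orthogonal projection $P$ of rank $k$. Combining this with (4) proves (a).

**Part (b).** Almost surely, $T/n$ converges in operator norm to the covariance of $y_1$, and $\max_i\|y_i-\bar y\|^2/n\to0$. Hence
$$\max_iP_{ii}\le\max_i\|y_i-\bar y\|^2/\lambda_k(T)\to0.$$
By Lindeberg's theorem, $U^\top\xi$ converges in law to $N(0,I_k)$, conditionally on the outcomes. Also $\xi^\top C\xi/n\to1$ in probability.

Finally, $1-L_k$ has the $\operatorname{Beta}\{k/2,(n-1-k)/2\}$ law, so $n(1-c_k)$ tends to the upper $\alpha$ quantile of $\chi^2_k$. The claim follows from (4).

**Part (c), upper bound.** Put $m=n-1$, $r=1-c_k$ and $B=P-rC$. By (4), rejection implies $\xi^\top B\xi\ge0$.

The matrix $B$ has eigenvalue $1-r$ with multiplicity $k$, eigenvalue $-r$ with multiplicity $m-k$, and one zero eigenvalue. Thus $\|B\|\le1$. The quantities $\mu=\operatorname{tr}B$ and $s^2=2\operatorname{tr}B^2$ do not depend on $y$, and
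$$s^2\ge2k(m-k)/m\to\infty .$$

For a standard Gaussian vector $g$, the definition of $r$ gives $\operatorname{pr}(g^\top Bg\ge0)=\alpha$. Lyapunov's theorem gives $(g^\top Bg-\mu)/s\to N(0,1)$. It follows that
$$-\mu/s\to z_\alpha>0.\tag{5}$$

Let $\gamma=(1-2\pi)/\{\pi(1-\pi)\}^{1/2}$. Since $\xi_i^2=1+\gamma\xi_i$,
$$\xi^\top B\xi-\mu=Q(\xi):=2\sum_{i<j}B_{ij}\xi_i\xi_j+\gamma\sum_iB_{ii}\xi_i .$$
The variance of $Q(\xi)$ is
$$\sigma^2=2\sum_{i\ne j}B_{ij}^2+\gamma^2\sum_iB_{ii}^2\ \le\ \rho_\pi^2s^2.\tag{6}$$

Take any sequence of outcome vectors, and pass to a subsequence along which $\sigma/s\to\rho\in[0,\rho_\pi]$. If $\rho=0$, then (5) and Chebyshev's inequality show that the rejection probability tends to zero.

Suppose $\rho>0$, so that $\sigma\to\infty$. We use Theorem 2.1 of Mossel, O'Donnell and Oleszkiewicz (2010). It concerns a multilinear polynomial of degree $d$ and variance one, in independent standardized variables with third absolute moments at most $\beta$. Suppose the squared coefficients of the terms containing any one variable sum to at most $\tau$. Then replacing the variables by independent standard normal variables changes the distribution function by $O(d\beta^{1/3}\tau^{1/(8d)})$, uniformly.

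For $Q/\sigma$ we can take $\tau=(4+\gamma^2)/\sigma^2\to0$, because each row of $B$ has norm at most one. It remains to find the limit law of $Q(g)/\sigma$.

The off-diagonal part of $B$ has trace zero and norm at most two. Diagonalizing it gives
$$Q(g)=\sum_j\{a_j(h_j^2-1)+f_jh_j\},\qquad |a_j|\le2,\qquad\sum_j(2a_j^2+f_j^2)=\sigma^2,$$
with independent standard normal $h_j$. For $l\ge3$, the $l$th cumulant of this sum is
$$2^{l-1}(l-1)!\sum_j\big(a_j^l+\tfrac l4f_j^2a_j^{l-2}\big)=O(\sigma^2).$$
Hence $Q(g)/\sigma$ converges to $N(0,1)$, and so does $Q(\xi)/\sigma$. By (5),
$$\operatorname{pr}(\xi^\top B\xi\ge0\mid y)\to1-\Phi(z_\alpha/\rho)\le1-\Phi(z_\alpha/\rho_\pi).\tag{7}$$

**Part (c), lower bound.** First draw the outcomes from a Gaussian law of rank $k$. By Theorem 1(c), the rejection probability is exactly $\alpha$ given any assignment with two nonempty arms. The supremum over $y$ is therefore at least $\alpha-o(1)$. This settles the case $\rho_\pi=1$.

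If $\rho_\pi>1$, let $y_1,\dots,y_k$ be orthonormal and let all other outcomes be zero. With probability tending to one, each arm contains a zero outcome. On that event $W$ and $T$ have the same $k$-dimensional range, so (4) is an equality.

Let $w$ be the indicator vector of the last $n-k$ coordinates. For these outcomes,
$$B=\operatorname{diag}\{(1-r)I_k,\,-rI_{n-k}\}+\frac{ww^\top}{n-k}-(1-r)\frac{\mathbf 1\mathbf 1^\top}{n}.$$
Each of the last two terms has Frobenius norm at most one, so $\sum_{i\ne j}B_{ij}^2\le4$. By (6), $\sigma^2/s^2\to\gamma^2/2=\rho_\pi^2$. The limit in (7) is therefore attained with $\rho=\rho_\pi$. ∎
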